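\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\F}{\mathit{F}}
\newcommand{\EF}{\mathit{EF}}
\newcommand{\SF}{\mathit{SF}}
\newcommand{\PF}{\mathit{PF}}
\newcommand{\TF}{\mathit{TF}}
\newcommand{\Opp}{\mathit{Opp}}
\newcommand{\At}{\mathit{At}}
\newcommand{\One}{\mathit{One}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\VNC}{\mathbf{VNC}^1}

\title{Proving by permuting variables: \\ the strength of permutation Frege}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study permutation Frege, the propositional proof system in which the variables of a derived formula may be permuted. Its position between Frege and extended Frege was left open by Buss in 1995. We prove that it is equivalent to Frege if and only if extended Frege is. We also determine the size of its proofs, for every tautology and up to a polynomial, in terms of substitution Frege proofs with few variables. It follows that permutation Frege simulates extended Frege exactly when substitution Frege needs only linearly many variables. We do not decide whether this simulation holds, but show that it cannot be proved in $\VNC$ unless Frege simulates extended Frege.
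\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The comparison of propositional proof systems by the size of their proofs was put on a systematic basis by Stephen Cook and Robert Reckhow in \cite{CR79}. Besides the usual textbook calculi, which they called \emph{Frege systems}, they considered two ways of shortening proofs. In \emph{extended Frege} one may abbreviate formulas by new variables. In \emph{substitution Frege} one may prove a lemma once and subsequently use all its instances. The two are polynomially equivalent by \cite{CR79}, \cite{Dow85} and \cite{KP89}. It is a central conjecture of proof complexity that they are stronger than Frege.

Samuel Buss showed in \cite{Bus95} that very little of the substitution rule is needed for this equivalence. It suffices to substitute the constants $\top$ and $\bot$. It also suffices to substitute variables for variables, provided that distinct variables may be identified. He left open what happens if they may not, so that a derived formula can only have its variables permuted. (A recent account of the substitution rules is \cite{Bus22}.)

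The resulting system is called \emph{permutation Frege}. It formalizes the familiar step `the other case follows by symmetry'. The problem consists of two questions. Does Frege simulate permutation Frege? And does permutation Frege simulate extended Frege? A negative answer to either would separate Frege from extended Frege, so at present such an answer can be expected only under a hypothesis.

We answer the first question under the weakest possible hypothesis:
\begin{itemize}
\item Frege simulates permutation Frege if and only if it simulates extended Frege.
\end{itemize}
We then characterize the size of permutation Frege proofs. Informally, on the assignments that make $k$ variables true, a proof of size $s$ has the power of the substitution rule applied to about $k \log s$ variables. This has the following consequences for the second question:
\begin{itemize}
\item an extended Frege proof of size $s$ can be translated into a permutation Frege proof of size $2^{O(\sqrt{s \log s})}$,
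\item a polynomial translation exists if and only if such a proof, of a formula with $n$ variables, can always be translated into a substitution Frege proof of polynomial size with $O(n + \log s)$ variables.
\end{itemize}
We also show that, unless Frege simulates extended Frege, no such simulation can be proved in the theory $\VNC$ associated with Frege systems. This falls short of refuting the simulation, so our answer to the second question is partial.

\subsection{Plan of the paper}

Section \ref{sec:syntax} fixes the proof systems and lists the standard facts we use. In Section \ref{sec:semantics} we identify a quantity that permutations preserve. In Section \ref{sec:towards} we show how transpositions eliminate extension axioms in the presence of a side condition, which answers the first question. Section \ref{sec:narrow} states the characterization, and Sections \ref{sec:down} and \ref{sec:up} prove its two directions. The consequences for the second question are drawn in Section \ref{sec:length}. The last section compares the results with earlier work.

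\section{Syntax}
\label{sec:syntax}

\emph{Formulas} are built from variables and the constants $\top, \bot$ using $\neg, \wedge, \vee, \to$ and $\lra$. The empty conjunction is $\top$. The \emph{size} of a formula or a proof is the number of symbols in it. A \emph{substitution} $\sigma$ maps variables to formulas, and $A\sigma$ is the result of applying it simultaneously to all variables of $A$. Logarithms are to base 2.

We fix a Frege system $\F$, that is, a finite, sound and implicationally complete set of schematic axioms and rules. A proof is a sequence of formulas, and a line may be used any number of times. Consider the following rules.
\medskip

\noindent SUBSTITUTION
\[ \frac{A}{A\sigma} \]
where $\sigma$ is a substitution.
\medskip

\noindent PERMUTATION
\[ \frac{A}{A\pi} \]
where $\pi$ is a permutation of the variables.
\medskip

\noindent TRUE
\[ \frac{A}{A[v := \top]} \]
where $v$ is a variable.
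\medskip

Adding one of them to $\F$ yields, respectively, \emph{substitution Frege} $\SF$, \emph{permutation Frege} $\PF$, and a system that we denote by $\TF$. We include $\TF$ because it is the natural weakening of the other rule of \cite{Bus95} and our methods apply to it as well.

In \emph{extended Frege} $\EF$ a proof of $\tau$ may use \emph{extension axioms} $e_j \lra D_j$, for $j \in \{1, \ldots, m\}$. Here $e_1, \ldots, e_m$ are distinct variables and $e_j$ does not occur in $\tau, D_1, \ldots, D_j$. Given such a proof we put
\[ E_j := \bigwedge_{i \leq j} (e_i \lra D_i). \]

A system $P$ \emph{simulates} a system $Q$ if every formula with a $Q$-proof of size $s$ has a $P$-proof of size $s^{O(1)}$. It \emph{p-simulates} $Q$ if the latter proof can be computed from the former in polynomial time. We shall use the theorem of \cite{Dow85} and \cite{KP89} that $\EF$ p-simulates $\SF$. In particular, $\EF$ p-simulates $\PF$ and $\TF$.

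We call a derivation \emph{short} if it can be constructed in time polynomial in the size of the formulas and proofs involved. The following properties of $\F$ are standard.

\begin{lemma} \label{lem:frege}
\mbox{}
\begin{description}
\item[Instance] Applying a substitution to all lines of an $\F$-derivation yields an $\F$-derivation.
\item[Deduction] An $\F$-derivation of $B$ from $A_1, \ldots, A_r$ yields a short $\F$-proof of $A_1 \wedge \ldots \wedge A_r \to B$.
\item[Replacement] There is a short $\F$-derivation of $H \to (A\sigma \lra A\sigma')$ from the formulas $H \to (v\sigma \lra v\sigma')$, where $v$ ranges over the variables of $A$.
\item[Evaluation] If a conjunction of literals $H$ fixes all variables of $A$ and makes $A$ true, then $H \to A$ has a short $\F$-proof.
\item[Truth Table] For a tautology of size $t$ with $r$ variables an $\F$-proof can be constructed in time $2^{O(r)} t^{O(1)}$.
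\end{description}
\end{lemma}

We use case distinctions and rearrangements of conjunctions and disjunctions without comment. By the \textbf{Instance} item we may assume that an $\F$-derivation contains only the variables of its premises and conclusion, since the others can be replaced by $\bot$. Similarly, an $\EF$-proof of $\tau$ yields a short $\EF$-proof of $\tau\sigma$ with the same number of extension axioms.

The next lemma records the simulation of \cite{CR79}, together with a count of its variables.

\begin{lemma} \label{lem:ef}
An $\EF$-proof with $m$ extension axioms of a formula $\tau$ with $n$ variables yields a short $\F$-proof of $E_m \to \tau$ and a short $\SF$-proof of $\tau$ with at most $n+m$ variables.
\end{lemma}

\begin{proof}
The first claim holds by the \textbf{Deduction} item. For the second, replace by $\bot$ all variables other than the $e_j$ and those of $\tau$. The substitution $[e_j := D_j]$ turns $E_j \to \tau$ into $E_{j-1} \wedge (D_j \lra D_j) \to \tau$, which gives $E_{j-1} \to \tau$. After $m$ such steps we reach $\tau$.
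\qed
\end{proof}

We shall treat tuples of variables as numbers. Let $p$ be a tuple of $\ell$ variables and $0 \leq r < 2^\ell$. Then $[p = r]$ is the conjunction of literals stating that $p$ is the binary representation of $r$, least significant bit first. For a function $g$ from $\ell$-bit numbers to $\ell'$-bit numbers, $g(p)$ denotes the tuple of $\ell'$ disjunctive normal forms that compute it. Each of them has size $O(\ell 2^\ell)$.

\section{Semantics}
\label{sec:semantics}

The \emph{weight} of a truth assignment is the number of variables that it makes true. A permutation does not change it. Hence, for each $k$, the rules of $\PF$ preserve the property of being true under all assignments of weight at most $k$.

\begin{example}
The formula $\neg(x \wedge y)$ is true under all assignments of weight at most 1, while $\neg(x \wedge x)$ is not. So identification of variables is not a derived rule of $\PF$.
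\qed
\end{example}

This suggests that we divide a tautology according to the weight. An assignment of weight at most $k$ is described by $k$ pointers.

\begin{definition} \label{def:slice}
Let $\tau$ be a formula with the variables $x_1, \ldots, x_n$, where $n \geq 1$, and let $\ell := \lceil \log (n+1) \rceil$. For $k \in \{1, \ldots, n\}$ take disjoint tuples $p_1, \ldots, p_k$ of $\ell$ new variables and put
\[
\tau_k := \tau\Big[x_i := \bigvee_{j \leq k} [p_j = i]\Big]_{i \leq n}.
\]
Further, let $\bar\tau := \tau[x_i := \neg x_i]_{i \leq n}$. We call $\tau_k$ and $(\bar\tau)_k$ the \emph{slices of $\tau$ of order $k$}.
\end{definition}

A pointer with the value 0 points at no variable. So $\tau_k$ is a tautology iff $\tau$ holds whenever at most $k$ of its variables are true, and $(\bar\tau)_k$ is a tautology iff $\tau$ holds whenever at most $k$ of them are false. Each slice of order $k$ has $k\ell$ variables. Tautologies without variables have short $\F$-proofs, and we disregard them when speaking of slices.

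The two truth values play symmetric roles in $\PF$.

\begin{note} \label{note:dual}
Let $\nu$ be the substitution that maps every variable $v$ to $\neg v$. Applying $\nu$ to all lines of a $\PF$-proof yields a $\PF$-proof.
\end{note}

\begin{proof}
Use the \textbf{Instance} item and the equality $(A\pi)\nu = (A\nu)\pi$.
\qed
\end{proof}

\section{Towards a simulation of extended Frege}
\label{sec:towards}

In Lemma \ref{lem:ef} the axiom $e_j \lra D_j$ was removed by substituting the formula $D_j$ for $e_j$. However, only the \emph{value} of $D_j$ matters. If $e_j$ has a partner $a_j$ with the opposite value, then one of the two already holds the value of $D_j$, and a transposition can select it. For new variables $a_1, \ldots, a_m$ put
\[ \Opp_j := \bigwedge_{i \leq j} (e_i \lra \neg a_i). \]

\begin{lemma} \label{lem:pad}
An $\EF$-proof of $\tau$ with $m$ extension axioms yields
\begin{enumerate}[(i)]
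\item a short $\PF$-proof of $\Opp_m \to \tau$,
\item a short $\TF$-proof of $\neg e_1 \wedge \ldots \wedge \neg e_m \to \tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We derive, for $j = m, \ldots, 0$,
\begin{equation} \label{eq:pad}
\Opp_m \wedge E_j \to \tau.
\end{equation}
For $j = m$ use Lemma \ref{lem:ef}. Suppose (\ref{eq:pad}) has been derived for some $j \geq 1$ and let $\pi$ exchange $e_j$ and $a_j$. Neither variable occurs in $E_{j-1}$, $D_j$ or $\tau$. So the PERMUTATION rule gives
\[ \Opp_m\pi \wedge E_{j-1} \wedge (a_j \lra D_j) \to \tau. \]
Further, there is a short $\F$-proof of
\[ \Opp_m \to \Opp_m\pi \wedge \big((e_j \lra D_j) \vee (a_j \lra D_j)\big). \]
A case distinction now yields (\ref{eq:pad}) for $j-1$.
\medskip

\noindent
$(ii)$ We derive in the same order
\begin{equation} \label{eq:padT}
E_j \wedge \bigwedge_{i > j} \neg e_i \to \tau.
\end{equation}
The TRUE rule, applied to (\ref{eq:padT}) and $e_j$, gives
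\[ E_{j-1} \wedge (\top \lra D_j) \wedge \bigwedge_{i > j} \neg e_i \to \tau. \]
Since $\neg e_j$ implies $(e_j \lra D_j) \vee (\top \lra D_j)$, we obtain (\ref{eq:padT}) for $j-1$.
\qed
\end{proof}

This answers the first question.

\begin{theorem} \label{thm:collapse}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\F$ simulates $\EF$,
\item $\F$ simulates $\PF$,
\item $\F$ simulates $\TF$.
\end{enumerate}
The same holds for p-simulations.
\end{theorem}

\begin{proof}
Statement $(i)$ implies the other two because $\EF$ p-simulates $\PF$ and $\TF$. Assume $(ii)$ and take an $\EF$-proof of $\tau$. By Lemma \ref{lem:pad}$(i)$ and the assumption, $\Opp_m \to \tau$ has an $\F$-proof of polynomial size. Substitute in it $\bot$ for each $e_j$ and $\top$ for each $a_j$. This leaves $\tau$ unchanged and turns $\Opp_m$ into a true formula without variables. The \textbf{Instance} and \textbf{Evaluation} items then give an $\F$-proof of $\tau$. The argument for $(iii)$ is the same, using Lemma \ref{lem:pad}$(ii)$. All steps other than the assumed simulation take polynomial time.
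\qed
\end{proof}

The proof shows that any separation of $\EF$ from $\F$ transfers to $\PF$ with only a polynomial loss. It does not show that $\PF$ simulates $\EF$, because the \textbf{Instance} item fails for $\PF$-proofs.

\section{Narrow proofs}
\label{sec:narrow}

To dispense with the side condition $\Opp_m$, a proof has to cope with the assignments under which all its auxiliary variables are false. Suppose that $k$ variables of $\tau$ are true. We may view these as $k$ tokens, which permutations move among the $N$ variables of the proof. The positions of the tokens store about $k \log N$ bits. This leads to the following notion.

\begin{definition}
A \emph{narrow proof of $\tau$ with bound $S$} consists of one $\SF$-proof for each slice of $\tau$, such that the proof of a slice of order $k$ has size at most $S$ and contains at most $k \log S$ variables.
\end{definition}

\begin{theorem}[Characterization] \label{thm:char}
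\mbox{}
\begin{enumerate}[(i)]
\item A $\PF$-proof of $\tau$ of size $s$ can be transformed in polynomial time into a narrow proof of $\tau$ with bound $s^{O(1)}$.
\item A narrow proof of $\tau$ with bound $S$ can be transformed in time $S^{O(1)}$ into a $\PF$-proof of $\tau$.
\end{enumerate}
\end{theorem}

So the least size of a $\PF$-proof of a tautology and the least bound of a narrow proof of it are polynomially related.

\section{From permutations to narrow proofs}
\label{sec:down}

\emph{Proof of the Characterization Theorem \ref{thm:char}$(i)$.}

By Note \ref{note:dual} it suffices to deal with the slices $\tau_k$. Let $v_1, \ldots, v_N$ be the variables of the given proof, where $v_i = x_i$ for $i \leq n$. We have $N \leq s$. In each application of the PERMUTATION rule the variables of the premise are mapped injectively into $\{v_1, \ldots, v_N\}$. So we may assume that the permutation used is a permutation of this set.

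Put $L := \lceil \log (N+1) \rceil$. Extend each pointer $p_j$ by $L - \ell$ more significant bits to a tuple $q_j$, and define the substitution $\theta$ by
\[ v_i\theta := \bigvee_{j \leq k} [q_j = i]. \]
We derive $A\theta$ in $\SF$, successively for every line $A$ of the proof. The inferences of $\F$ are preserved by $\theta$.

Consider an inference of $A\pi$ from $A$. Write $v_i\pi = v_{\pi(i)}$ and let $\pi$ fix the remaining $L$-bit numbers. Let $\rho$ replace each tuple $q_j$ by $\pi^{-1}(q_j)$. The formula
\[ [q_j = i]\rho \lra [q_j = \pi(i)] \]
is a tautology with $L$ variables, and $2^L \leq 2N+2$. So it has a short proof by the \textbf{Truth Table} item. Taking the disjunction over $j$ we obtain
\[ (v_i\theta)\rho \lra (v_i\pi)\theta \]
for all $i \leq N$. Now the SUBSTITUTION rule yields $(A\theta)\rho$ from $A\theta$, and the \textbf{Replacement} item yields $(A\pi)\theta$.

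In this way we reach $\tau\theta$. Finally, substitute $\bot$ for the added bits. For $i \leq n$ this turns $[q_j = i]$ into a formula equivalent to $[p_j = i]$, so one more use of the \textbf{Replacement} item gives $\tau_k$.

The resulting proof has size $s^{O(1)}$ and contains only the $kL \leq k \log (2s+2)$ variables of $q_1, \ldots, q_k$.
\qed

\section{From narrow proofs to permutations}
\label{sec:up}

For the converse we show that a $\PF$-proof can make full use of the storage offered by the tokens. We first replace substitutions by operations that are bijections on assignments. Given a set $Z$ of variables, a \emph{$Z$-proof} is a proof that contains only variables from $Z$ and uses $\F$ together with the following rule.
\medskip

\noindent FLIP
\[ \frac{A}{A[z := \neg z]} \]
where $z \in Z$.
\medskip

The next lemma adapts the argument given in \cite{Bus95} for the substitution of constants.

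\begin{lemma} \label{lem:flip}
Suppose that the variables of an $\SF$-proof form the set $Z_0$, and that $Z \supseteq Z_0$ has at least $2|Z_0|$ elements. Then the same formula has a short $Z$-proof.
\end{lemma}

\begin{proof}
Consider first a single replacement $[z := D]$. By the \textbf{Replacement} item, $A[z := D]$ is equivalent to $A$ if $D \lra z$, and to $A[z := \neg z]$ if $D \lra \neg z$. So $A[z := D]$ follows from $A$ by the FLIP rule and a case distinction.

Now consider an inference of $A\sigma$ from $A$. Choose an injection $z \mapsto z'$ from $Z_0$ into $Z \setminus Z_0$. Replace the variables $z$ of $A$ by $z'$, one at a time. Then replace each $z'$ by $z\sigma$, again one at a time. The formulas $z\sigma$ contain only variables from $Z_0$, so the outcome is $A\sigma$. No intermediate formula is larger than $A\sigma$.
\qed
\end{proof}

Next, we represent $\mu$ bits by the position of one token. The \emph{block} number $j$ consists of new variables $u_{j,c}$, where $0 \leq c < 2^\mu$. Put
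\[
\begin{array}{lcl}
\At(j,c) & := & u_{j,c} \wedge \bigwedge_{c' \neq c} \neg u_{j,c'}, \\[1mm]
\One_j & := & \bigvee_{c} \At(j,c), \\[1mm]
\Zero_j & := & \bigwedge_{c} \neg u_{j,c}.
\end{array}
\]
This block represents a tuple $z_j = (z_{j,1}, \ldots, z_{j,\mu})$ by means of the substitution $\delta$, where
\begin{equation} \label{eq:delta}
z_{j,t}\,\delta := \bigvee \{ u_{j,c} \mid \mbox{the $t$th bit of $c$ is 1} \}.
\end{equation}

\begin{example}
For $\mu = 1$ the formula $\One_j$ states that $u_{j,0}$ and $u_{j,1}$ have opposite values, and exchanging them flips $z_{j,1}$. This is the situation of Lemma \ref{lem:pad}$(i)$. For $\mu = 2$ we have $z_{j,1}\delta = u_{j,1} \vee u_{j,3}$ and $z_{j,2}\delta = u_{j,2} \vee u_{j,3}$. Exchanging $u_{j,0}$ with $u_{j,1}$ and $u_{j,2}$ with $u_{j,3}$ flips the first bit and keeps the second.
\qed
\end{example}

\begin{lemma} \label{lem:token}
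Let $Z$ consist of the variables of $z_1, \ldots, z_k$ and put $\One := \bigwedge_{j \leq k} \One_j$. A $Z$-proof of $B$ can be transformed into a $\PF$-proof of $\One \to B\delta$, in time polynomial in its size, $k$ and $2^\mu$.
\end{lemma}

\begin{proof}
We derive $\One \to A\delta$ for every line $A$. For the inferences of $\F$ use the \textbf{Instance} and \textbf{Deduction} items.

Consider an application of the FLIP rule to $A$ and $z_{j,t}$. Let $\pi$ map each $u_{j,c}$ to $u_{j,c'}$, where $c'$ differs from $c$ exactly in the $t$th bit, and let it fix all other variables. The PERMUTATION rule gives
\begin{equation} \label{eq:token}
\One\,\pi \to (A\delta)\pi.
\end{equation}
The formulas
\[
\One_j\pi, \qquad (z_{j,t}\delta)\pi \lra \neg (z_{j,t}\delta), \qquad (z_{j,t'}\delta)\pi \lra z_{j,t'}\delta \ \ \mbox{ for } t' \neq t
\]
contain only variables of block $j$. Each $\At(j,c)$ fixes all these variables and makes the formulas true. So they follow from $\One_j$ by the \textbf{Evaluation} item and a distinction of $2^\mu$ cases.

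The other blocks are not affected by $\pi$. Hence $\One$ implies $\One\,\pi$, and by the \textbf{Replacement} item it implies
\[ (A\delta)\pi \lra (A[z_{j,t} := \neg z_{j,t}])\delta. \]
Together with (\ref{eq:token}) this gives the required formula.
\qed
\end{proof}

It remains to obtain the tokens. We take them from the true variables of $\tau$. Each token is placed so that its position records the variable from which it came, and so the original assignment is not lost.

\begin{lemma} \label{lem:load}
Given a narrow proof of $\tau$ with bound $S$, let $\mu := 2\lceil \log S \rceil$. Then a $\PF$-proof of
\[ \Zero_1 \wedge \ldots \wedge \Zero_n \to \tau \]
can be constructed in time $S^{O(1)}$.
\end{lemma}

\begin{proof}
The slice $\tau_1$ has $\ell$ variables, so $\ell \leq \log S$ and $n < 2^\ell \leq 2^\mu \leq 4S^2$. For $r \in \{1, \ldots, n\}$ and $0 \leq k \leq i \leq n$ put
\[
\begin{array}{lcl}
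y_r & := & \bigvee_{j \leq n} u_{j,r}, \\[1mm]
H_{i,k} & := & \bigwedge_{j \leq k} \bigvee_{1 \leq r \leq i} \At(j,r) \ \wedge \ \bigwedge_{k < j \leq n} \Zero_j, \\[1mm]
C_{i,k} & := & H_{i,k} \to \tau(y_1, \ldots, y_i, x_{i+1}, \ldots, x_n).
\end{array}
\]
Informally, $H_{i,k}$ describes the blocks after $x_1, \ldots, x_i$ have been inspected and $k$ tokens have been found. The desired formula is $C_{0,0}$. We derive all $C_{i,k}$ by downward induction on $i$.
\medskip

\noindent
\emph{Basis.} The formula $\tau$ is a tautology because $\tau_n$ is. Since $H_{n,0}$ fixes all variables of $\tau(y_1, \ldots, y_n)$, we get $C_{n,0}$ by the \textbf{Evaluation} item.

Let $k \geq 1$. The given proof of $\tau_k$ has at most $k\mu/2$ variables. Rename them injectively into the variables of $z_1, \ldots, z_k$ in such a way that $p_j$ becomes the first $\ell$ bits of $z_j$. Lemmas \ref{lem:flip} and \ref{lem:token} yield a $\PF$-proof of
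\[
\bigwedge_{j \leq k} \One_j \to \tau\Big[x_r := \bigvee_{j \leq k} [p_j = r]\delta\Big]_{r \leq n}.
\]
Its antecedent follows from $H_{n,k}$. Further, for $j \leq k$ and $c, r \in \{1, \ldots, n\}$, under $\At(j,c)$ each of the formulas $[p_j = r]\delta$ and $u_{j,r}$ is true iff $c = r$. For $j > k$ the formula $\Zero_j$ makes $u_{j,r}$ false. Treating each block separately we thus prove
\[ H_{n,k} \to \Big( \bigvee_{j \leq k} [p_j = r]\delta \lra y_r \Big), \]
and $C_{n,k}$ follows by the \textbf{Replacement} item.
\medskip

\noindent
\emph{Step.} Let $0 \leq k < i$. We derive $C_{i-1,k}$ from $C_{i,k}$ and $C_{i,k+1}$. Argue under the assumption $H_{i-1,k}$ and distinguish two cases.

Suppose $\neg x_i$. The assumption implies, block by block, both $H_{i,k}$ and $\neg y_i$. So $y_i \lra x_i$, and $C_{i,k}$ gives the conclusion of $C_{i-1,k}$ by the \textbf{Replacement} item.

Suppose $x_i$. Let $\pi$ exchange $x_i$ and $u_{k+1,i}$. It does not change $y_r$ for $r < i$, nor $x_r$ for $r > i$. So the PERMUTATION rule, applied to the already derived line $C_{i,k+1}$, gives
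\[ H_{i,k+1}\pi \to \tau(y_1, \ldots, y_{i-1}, y_i\pi, x_{i+1}, \ldots, x_n). \]
The conjuncts of $H_{i,k+1}\pi$ for the blocks $j \neq k+1$ follow from the corresponding conjuncts of $H_{i-1,k}$. The conjunct for block $k+1$ has the disjunct
\[ \At(k+1,i)\pi \ = \ x_i \wedge \bigwedge_{c \neq i} \neg u_{k+1,c}, \]
which follows from $x_i$ and $\Zero_{k+1}$. Finally, $x_i$ is a disjunct of $y_i\pi$, so $y_i\pi \lra x_i$. The \textbf{Replacement} item again gives the conclusion of $C_{i-1,k}$.
\medskip

There are $O(n^2)$ formulas $C_{i,k}$, and each is derived once, at a cost of $S^{O(1)}$.
\qed
\end{proof}

\noindent
\emph{Proof of the Characterization Theorem \ref{thm:char}$(ii)$.}

List the variables of the $n$ blocks as $w_1, \ldots, w_M$. Lemma \ref{lem:load} gives
\begin{equation} \label{eq:zero}
\neg w_1 \wedge \ldots \wedge \neg w_M \to \tau.
\end{equation}
Its proof used only the slices $\tau_k$. Using the slices $(\bar\tau)_k$ instead we get (\ref{eq:zero}) for $\bar\tau$. By Note \ref{note:dual}, after removing the double negations, this gives
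\begin{equation} \label{eq:one}
w_1 \wedge \ldots \wedge w_M \to \tau.
\end{equation}

Next, substitute $g_j(x_j)$ for $p_j$ in $\tau_n$, where $g_j(0) = 0$ and $g_j(1) = j$. Then $\bigvee_{j} [p_j = i]$ becomes equivalent to $x_i$, so we obtain a short $\SF$-proof of $\tau$, and hence a short $\EF$-proof of it. We choose its extension variables and their partners to be different from the $w_i$. By Lemma \ref{lem:pad}$(i)$ there is a short $\PF$-proof of $\Opp_m \to \tau$.

We now remove the conjuncts of $\Opp_m$ one by one. Suppose that $\Opp_j \to \tau$ has been derived, where $j \geq 1$. For each $i < M$, exchange $e_j$ with $w_i$ and $a_j$ with $w_{i+1}$. This gives
\begin{equation} \label{eq:mixed}
\Opp_{j-1} \wedge (w_i \lra \neg w_{i+1}) \to \tau.
\end{equation}
There is a short $\F$-proof that either all $w_i$ are false, or all are true, or two consecutive ones differ. So (\ref{eq:zero}), (\ref{eq:one}) and (\ref{eq:mixed}) yield $\Opp_{j-1} \to \tau$. After $m$ steps we obtain $\tau$.
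\qed

\section{Length of proofs}
\label{sec:length}

We can now turn to the cost of translating $\EF$ into $\PF$. We begin with an unconditional bound.

\begin{corollary} \label{cor:subexp}
Suppose that a formula with $n$ variables has an $\EF$-proof of size $s$ with $m$ extension axioms. Then it has a $\PF$-proof of size
\[ s^{O(1)} \cdot 2^{O(\sqrt{m \log (n+1)})}, \]
and hence of size $2^{O(\sqrt{s \log s})}$.
\end{corollary}

\begin{proof}
Put $h := \sqrt{m\ell}$ and consider a slice of order $k$. If $k\ell \leq h$, then by the \textbf{Truth Table} item it has a proof of size $s^{O(1)} 2^{O(h)}$ with $k\ell$ variables. Otherwise $m = h^2/\ell \leq kh$. The slice is an instance of the given formula, so by Lemma \ref{lem:ef} it has an $\SF$-proof of size $s^{O(1)}$ with at most $k\ell + m \leq k(\ell + h)$ variables.

Since $2^\ell \leq 2s+2$, these proofs form a narrow proof with bound $s^{O(1)} 2^{O(h)}$. The claim follows by Theorem \ref{thm:char}$(ii)$.
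\qed
\end{proof}

Whether the bound can be made polynomial turns out to be a question about $\SF$ in which permutations do not appear.

\begin{theorem} \label{thm:linear}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\PF$ p-simulates $\EF$,
\item every $\EF$-proof of size $s$ of a formula with $n$ variables can be transformed in polynomial time into an $\SF$-proof of it with $O(n + \log s)$ variables,
\item every $\PF$-proof of a formula $A$ can be transformed in polynomial time into a $\PF$-proof of $A\sigma$, for any given $\sigma$ that replaces some variables by constants.
\end{enumerate}
The same holds with simulation and polynomial size in place of p-simulation and polynomial time.
\end{theorem}

\begin{proof}
$(ii) \Rightarrow (i)$. Take an $\EF$-proof of $\tau$ of size $s$. A slice of order $k$ has $k\ell$ variables and an $\EF$-proof of size $s^{O(1)}$. By $(ii)$ it has a short $\SF$-proof with $O(k\ell + \log s) = O(k \log s)$ variables. These proofs form a narrow proof with bound $s^{O(1)}$, and Theorem \ref{thm:char}$(ii)$ applies.
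\medskip

\noindent
$(i) \Rightarrow (ii)$. Take an $\EF$-proof of $\tau$ of size $s$. Put $\mu := \lceil \log s \rceil$ and $k := \lceil n/\mu \rceil$. Divide the variables of $\tau$ into tuples $z_1, \ldots, z_k$ of length $\mu$, completing the last one by new variables. Let $\tau' := \tau\delta$, with $\delta$ as in (\ref{eq:delta}). The formula $\tau'$ has at least $k$ variables and an $\EF$-proof of size $s^{O(1)}$. By $(i)$ and Theorem \ref{thm:char}$(i)$ its slice $\tau'_k$ has a short $\SF$-proof with $O(k \log s)$ variables.

Let $g_j(c)$ be the position of $u_{j,c}$ in the list of variables of $\tau'$, and 0 if it does not occur in $\tau'$. Substitute $g_j(z_j)$ for $p_j$ in $\tau'_k$. Consider the disjunction that now stands in the place of $u_{j,c}$. Its $j$th disjunct is equivalent to $[z_j = c]$ and its other disjuncts are false. Consequently, the formula that stands in the place of $z_{j,t}\delta$ is equivalent to
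\[ \bigvee \{ [z_j = c] \mid \mbox{the $t$th bit of $c$ is 1} \}, \]
and so to $z_{j,t}$. These equivalences have short proofs, by the \textbf{Truth Table} item applied to one tuple at a time. So we obtain $\tau$ by the \textbf{Replacement} item. The number of variables is $O(k \log s) + k\mu = O(n + \log s)$.
\medskip

\noindent
$(i) \Rightarrow (iii)$. Translate the proof into $\EF$, apply $\sigma$ there, and translate back.
\medskip

\noindent
$(iii) \Rightarrow (i)$. Substitute constants in the formula of Lemma \ref{lem:pad}$(i)$, as in the proof of Theorem \ref{thm:collapse}.
\qed
\end{proof}

Statement $(ii)$ resembles the assertion that every polynomial time computation can be performed in linear space and polynomial time simultaneously. We expect it to be false. What we can show is that, if $\EF$ is stronger than $\F$, then the simulation has no elementary syntactic proof.

We refer here to the theory $\VNC$ and to the usual formalization of proofs in it, see \cite{CN10}. We need three known facts.
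\begin{enumerate}[(a)]
\item $\VNC$ proves that there is no $\F$-proof of $\bot$ \cite[Chapter X]{CN10}.
\item If $\VNC$ proves that there is no $\EF$-proof of $\bot$, then the propositional formulas stating this for the proofs of each given size have $\F$-proofs of polynomial size. This is an instance of the translation theorem for $\VNC$ \cite[Chapter X]{CN10}.
\item If these formulas have $\F$-proofs of polynomial size, then $\F$ simulates $\EF$ \cite{Bus91}.
\end{enumerate}

\begin{theorem} \label{thm:vnc}
Suppose $\VNC$ proves that every formula with an $\EF$-proof has a $\PF$-proof. Then $\F$ simulates $\EF$. The same holds for $\TF$.
\end{theorem}

\begin{proof}
Argue in $\VNC$. Given a $\PF$-proof or a $\TF$-proof of $\bot$, replace every variable in it by $\top$. This symbol-by-symbol operation preserves the inferences of $\F$. It also makes the conclusion of each application of the PERMUTATION or TRUE rule identical to its premise. So it yields an $\F$-proof of $\bot$, which is impossible by (a). By the assumption there is then no $\EF$-proof of $\bot$. The claim follows by (b) and (c).
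\qed
\end{proof}

For $\TF$ we get an unlikely consequence from any simulation, however it is proved. The reason is that the TRUE rule can erase tokens but cannot move them.

\begin{theorem} \label{thm:true}
Suppose that $\TF$ simulates $\EF$. Then every formula with $n$ variables and an $\EF$-proof of size $s$ has an $\F$-proof of size $s^{O(1)} 2^{O(\sqrt n)}$.
\end{theorem}

\begin{proof}
Let $\mu := \lceil \sqrt n \rceil$ and place the variables of the formula $\tau$ in tuples $z_1, \ldots, z_\mu$ of length $\mu$. This time the tokens are the false variables, so define $\delta'$ as in (\ref{eq:delta}) with $\neg u_{j,c}$ instead of $u_{j,c}$. By the assumption, $\tau\delta'$ has a $\TF$-proof of size $s^{O(1)} 2^{O(\mu)}$.

For $J \subseteq \{1, \ldots, \mu\}$ let $\theta_J$ map $u_{j,c}$ to $\neg [z_j = c]$ when $j \notin J$, and every other variable to $\top$. We derive in $\F$, successively for every line $A$, all the formulas $A\theta_J$. The inferences of $\F$ are preserved.

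Consider an inference of $B := A[v := \top]$ from $A$. If $v\theta_J$ is $\top$, then $B\theta_J$ is $A\theta_J$. Otherwise $v = u_{j,c}$ with $j \notin J$. If $[z_j = c]$ fails, then $v\theta_J$ is true. If it holds, then $u_{j,c'}\theta_J$ is true for all $c' \neq c$. So the \textbf{Replacement} item gives
\[
\neg [z_j = c] \to (B\theta_J \lra A\theta_J) \quad \mbox{and} \quad [z_j = c] \to (B\theta_J \lra A\theta_{J \cup \{j\}}),
\]
from which $B\theta_J$ follows.

Finally, $(z_{j,t}\delta')\theta_\emptyset \lra z_{j,t}$ by the \textbf{Truth Table} item, so $(\tau\delta')\theta_\emptyset$ yields $\tau$. There are $2^\mu$ sets $J$, which gives the stated size.
\qed
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Related work}

The closest work is \cite{Bus95}. We took from it the reduction of a substitution to a case distinction, used in Lemma \ref{lem:flip}. Its treatment of renaming also rests on the observation that two variables with different values can stand in for the constants. With renaming, one such pair serves for the whole proof, since its values can be copied. The only assignments that need separate treatment are then the two constant ones. With permutations the values cannot be copied, and the slices of Definition \ref{def:slice} take the place of these two assignments.

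Symmetry rules for resolution were introduced in \cite{Kri85} and studied in \cite{Urq99}, where the complementation of variables, as in our FLIP rule, is also considered. In \cite{BG98} it is shown that tree-like Frege linearly simulates tree-like renaming Frege. This does not conflict with Theorem \ref{thm:collapse}, because the proof in Lemma \ref{lem:pad} uses each of its main lines twice.

The argument for Theorem \ref{thm:collapse} follows a known pattern: one adds a harmless side condition and later removes it by substituting constants. It is used in \cite{BT21} for clausal redundancy rules without new variables. In the terminology of \cite{PS10}, Lemma \ref{lem:pad} states that $\PF$ and $\TF$ \emph{effectively} p-simulate $\EF$. We are not aware of an earlier proof of this fact, or of an earlier characterization of the size of $\PF$-proofs.

\subsection{Summary of our approach}

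The substitution rule passes a formula to a lemma. We passed only its value, by selecting a variable that already holds it, so that the lemma is changed by nothing more than a permutation. This requires a supply of both truth values. When the supply is provided by a side condition, $\PF$ is as strong as $\EF$.

Without the side condition, the only guaranteed supply is the assignment to the variables of the tautology. Section \ref{sec:down} shows that $k$ tokens give a proof of size $s$ at most $O(k \log s)$ bits of storage. Section \ref{sec:up} shows that all of this storage can be used, because the tokens can be removed from the original variables while their positions preserve the original values.

\subsection{Conclusions}

If extended Frege is stronger than Frege, then so is permutation Frege. It remains open whether permutation Frege simulates extended Frege. By Theorem \ref{thm:linear} this is the question whether linearly many variables suffice for efficient substitution Frege proofs. In particular, we do not know whether the assumption of provability in $\VNC$ can be dropped from Theorem \ref{thm:vnc}, or whether Theorem \ref{thm:true} has a counterpart for $\PF$.

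\end{document}
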